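\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\al{\alpha}
\def\de{\delta}
\def\ep{\varepsilon}
\def\na{\nabla}
\def\cB{\mathcal B}

\title{A short proof of the existence of extremal functions for the sharp Moser--Trudinger type inequalities in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics Subject Classification}: 46E35, 26D10.}
\footnotetext{\emph{Key words and phrases}: Moser--Trudinger inequality, maximizers, concentration, H\"older's inequality.}

\begin{abstract}
We give an elementary proof of V.~H. Nguyen's theorem on the existence of maximizers for Moser--Trudinger type functionals in $\R^N$, $N\geq 2$, with or without a singular weight. The concentration level is never computed. Instead, we delete an interval from a concentrating function, written in Moser's logarithmic variable, and use H\"older's inequality to show that the result is a better competitor. The proof needs no Green function, bubble profile, blow-up analysis or concentration--compactness principle. It yields the finiteness of the supremum along the way, and it weakens the lower bound imposed on the nonlinearity.
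\end{abstract}

\section{Introduction}

Let $N\geq2$, $q=N/(N-1)$ and $\al_N=N\omega_{N-1}^{1/(N-1)}$, where $\omega_{N-1}$ is the area of the unit sphere of $\R^N$. On a bounded domain $\Omega$, the Moser--Trudinger inequality \cite{Tru,Moser} bounds $\int_\Omega e^{\al_N|u|^q}dx$ uniformly over all $u\in W^{1,N}_0(\Omega)$ with $\|\na u\|_N\leq 1$. Adimurthi and Sandeep \cite{AS} showed that a weight $|x|^{-N\beta}$, $\beta\in[0,1)$, can be inserted if $\al_N$ is lowered to
\[
\al=\al_{\beta,N}=(1-\beta)\al_N .
\]
In the whole space one works with
\[
\cB=\{u\in W^{1,N}(\R^N):\ \|\na u\|_N^N+\|u\|_N^N\leq1\},\qquad
\Phi_N(t)=e^t-\sum_{k=0}^{N-2}\frac{t^k}{k!},
\]
and the sharp inequality is
\begin{equation}\label{eq:MT}
\sup_{u\in\cB}\int_{\R^N}|x|^{-N\beta}\Phi_N(\al|u|^q)\,dx<\infty .
\end{equation}
It is due to Ruf \cite{Ruf} and Li and Ruf \cite{LiRuf} for $\beta=0$, and to Adimurthi and Yang \cite{AY} for $\beta>0$.

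The study of extremal functions began with the work of Carleson and Chang \cite{CC} on the ball. They bounded the functional along concentrating sequences by an explicit number and found a test function with a larger value. This scheme was extended to other domains in \cite{Flucher,Lin}, to more general nonlinearities in \cite{dFdOR}, and to \eqref{eq:MT} in \cite{Ruf,LiRuf,LiYang}. Ishiwata \cite{Ishi} showed that in $\R^N$ vanishing is a second obstruction to attainment. On the disk, Mancini and Martinazzi \cite{MM} obtained existence from an energy expansion of blowing-up critical points. Recently, de Oliveira \cite{dO} used polygonal test profiles, and J.~Li and Sun \cite{LiSun} treated the ball by convex duality. Both of these proofs still pass through the explicit concentration level.

This paper concerns the problem
\begin{equation}\label{eq:problem}
MT(N,\beta,F)=\sup_{u\in\cB}J(u),\qquad J(u)=\int_{\R^N}|x|^{-N\beta}F(u)\,dx,
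\end{equation}
which Nguyen \cite{Nguyen} studied under the following hypotheses.
\begin{description}
\item (F1) $F\in C^1(\R)$.
\item (F2) $F$ is even, and strictly increasing on $\R_+$.
\item (F3) $0\leq F(t)\leq\Phi_N(\al|t|^q)$ on $\R$.
\item (F4) Both $\lim_{t\to\infty}e^{-\al t^q}F(t)$ and $C(F)=\lim_{t\to0}|t|^{-N}F(t)$ exist.
\end{description}
The function $F$ is called \emph{subcritical} if the first limit is zero, and \emph{critical} otherwise. For critical $F$ we shall assume that, for some $C>0$ and $\de\in(0,\frac12]$,
\begin{equation}\label{eq:lower}
F(t)\geq e^{\al|t|^q}-Ce^{(1-\de)\al|t|^q},\qquad t\in\R .
\end{equation}
For $\beta=0$ we shall assume an expansion
\begin{equation}\label{eq:zero}
F(t)=C(F)|t|^N+\sum_{k=N}^{2N-2}C_k|t|^{kq}+o(|t|^{2N})\quad\text{as }t\to0,\qquad C_k\geq0,
\end{equation}
whose coefficients satisfy
\begin{equation}\label{eq:coeff}
C_k>0\ \text{ for some }k\in\{N,\dots,2N-3\},\qquad\text{or}\qquad C_{2N-2}>C(F)/B_N .
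\end{equation}
Here $B_N$ is the Gagliardo--Nirenberg constant
\[
B_N=\sup_{v\in W^{1,N}(\R^N)\setminus\{0\}}\frac{\|v\|_{2N}^{2N}}{\|\na v\|_N^N\|v\|_N^N}.
\]

\begin{theorem}\label{main}
Let $N\geq2$ and assume {\rm (F1)--(F4)}. Then $MT(N,\beta,F)$ is finite and attained in each of the following cases.
\begin{description}
\item (i) $\beta\in(0,1)$ and $F$ is subcritical.
\item (ii) $\beta\in(0,1)$ and $F$ is critical and satisfies \eqref{eq:lower}.
\item (iii) $\beta=0$ and $F$ is subcritical and satisfies \eqref{eq:zero} and \eqref{eq:coeff}.
\item (iv) $\beta=0$ and $F$ is critical and satisfies \eqref{eq:lower}, \eqref{eq:zero} and \eqref{eq:coeff}.
\end{description}
\end{theorem}

Theorem 1.1 of \cite{Nguyen} is this statement with \eqref{eq:lower} replaced by
\begin{equation}\label{eq:Nguyen}
F(t)\geq\Phi_N(\al|t|^q)-\lambda|t|^N,\qquad\lambda<\frac{\al^{N-1}}{(N-1)!}.
\end{equation}
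For \emph{any} real $\lambda$, the first inequality in \eqref{eq:Nguyen} implies \eqref{eq:lower} with $\de=\frac12$. Thus Theorem \ref{main} contains Nguyen's theorem, and it shows that the restriction on $\lambda$ is unnecessary. This answers in part a question raised in \cite{Nguyen}. There is no conflict with the nonattainment results of \cite{CJLZ,GuoLiu} for $e^{4\pi t^2}-1-\lambda t^2$ with large $\lambda$, since that function takes negative values. We make no claim about critical $F$ that violate \eqref{eq:lower}; see \cite{Thizy} for what can happen on bounded domains.

The difficulty in Theorem \ref{main} is to exclude concentration at the origin. In \cite{Nguyen} this is done by computing the concentration level exactly. The computation uses a lemma of Carleson and Chang, a nonsmooth auxiliary variational problem and the expansion of the Green function of the $N$-Laplacian with a mass term. The level is then exceeded by means of the test function estimates of \cite{LiRuf,LiYang}. We replace all of this by a direct proof of the following statement, in which $\cB^\sharp$ denotes the set of nonnegative, radial, nonincreasing elements of $\cB$.

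\begin{theorem}\label{tight}
Assume {\rm (F1)--(F4)}. Then $MT(N,\beta,F)<\infty$. If $F$ is subcritical or satisfies \eqref{eq:lower}, then every maximizing sequence $\{u_n\}\subset\cB^\sharp$ satisfies
\[
\lim_{\rho\to0}\ \sup_n\int_{B_\rho}|x|^{-N\beta}F(u_n)\,dx=0 .
\]
\end{theorem}

The idea is as follows. In Moser's variable $t$, the critical part of the integrand is $e^{w(t)^q-t}$, and concentration means that a bump of this function escapes to $t=+\infty$. Delete a long interval to the left of the bump, close the gap, and multiply by a constant so as to reuse the energy saved. By H\"older's inequality, the bump is carried back to a bounded position \emph{without becoming lower at any point}. If it is placed near $t=2h$, the total loss is $O(e^{-\de h})$. But the new function must already be large at $t=\de h/2$, and this gains a multiple of $e^{-\de h/2}$. So a concentrating sequence cannot be maximizing.

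Several ingredients are borrowed. The change of variable and the level set estimate in Lemma \ref{window} are Moser's \cite{Moser} (see also \cite{Adams}), although we derive the latter from the deletion. Looking at the first point where $w^q-t$ reaches a given level comes from \cite{CC}. Trading the height of a function against its remaining energy is familiar from the proofs of \eqref{eq:MT} in \cite{Ruf,LamLu}. The treatment of vanishing in \S4 follows \cite{Ishi} and \cite[\S5]{Nguyen}. To our knowledge, the use of a deletion to exclude concentration is new. It does not give the value of the concentration level, for which we refer to \cite{Nguyen}. Apart from basic facts on Sobolev spaces, the only results we quote are two classical rearrangement inequalities.

Section 2 contains the reduction to one variable and the deletion lemma. Theorem \ref{tight} is proved in \S3 and Theorem \ref{main} in \S4.

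\section{Preliminaries}

Let $u^\sharp$ be the symmetric decreasing rearrangement of $|u|$. The P\'olya--Szeg\H o inequality \cite{BZ} states that $\|\na u^\sharp\|_N\leq\|\na u\|_N$, and $\|u^\sharp\|_N=\|u\|_N$ by equimeasurability. The Hardy--Littlewood inequality $\int\varphi\psi\leq\int\varphi^\sharp\psi^\sharp$ \cite[Theorem 3.4]{LL} and (F2) give $J(u)\leq J(u^\sharp)$. Hence the supremum in \eqref{eq:problem} may be taken over $\cB^\sharp$.

Put $\gamma=N(1-\beta)$. For $u=u(r)$ in $\cB^\sharp$ define
\[
w(t)=\al^{1/q}u(r_0e^{-t/\gamma}),\qquad m(t)=(r_0/\gamma)^Ne^{-t/(1-\beta)},\qquad f(s)=F(\al^{-1/q}s),
\]
where $r_0>0$ is fixed so that $\int_1^2m\,dt=1$. Since $\al^{N-1}=\gamma^{N-1}\omega_{N-1}$, polar coordinates give
\[
\|\na u\|_N^N=\int_\R (w')^Ndt,\qquad\|u\|_N^N=\int_\R mw^Ndt,\qquad J(u)=\frac{\omega_{N-1}r_0^\gamma}{\gamma}\,I(w),
\]
where
\[
I(w)=\int_\R f(w)e^{-t}dt .
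\]
For $2\leq b\leq\infty$, let $X_b$ be the set of nonnegative, nondecreasing, locally absolutely continuous functions $w$ on $\R$ with
\[
\int_\R(w')^Ndt+\int_{-\infty}^bmw^Ndt\leq1 .
\]
Write $X=X_\infty$, so that $X\subset X_b\subset X_2$. The map $u\mapsto w$ is a bijection from $\cB^\sharp$ onto $X$, because a point is removable for $W^{1,N}$ when $N\geq2$. We set $M=\sup_XI$.

We use H\"older's inequality in the two forms
\begin{align}
w(t)-w(s)&\leq\Big(\int_s^t(w')^N\Big)^{1/N}(t-s)^{1/q},&& s\leq t,\label{eq:H1}\\
x_1^{1/N}y_1^{1/q}+x_2^{1/N}y_2^{1/q}&\leq(x_1+x_2)^{1/N}(y_1+y_2)^{1/q},&& x_i,y_i\geq0.\label{eq:H2}
\end{align}
If $w\in X_2$, then $w(1)^N\leq\int_1^2mw^N$ by monotonicity. Adding the increment of $w$ over $[1,t]$ and applying \eqref{eq:H1} and \eqref{eq:H2}, we get
\begin{equation}\label{eq:growth}
w(t)\leq\Big(\int_1^2mw^N+\int_1^t(w')^N\Big)^{1/N}t^{1/q}\leq\Big(1-\int_t^\infty(w')^N\Big)^{1/N}t^{1/q},\qquad t\geq1 .
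\end{equation}
In particular, the function
\[
g_w(t)=t-w(t)^q
\]
is nonnegative on $[1,\infty)$.

By (F3), $f(w)e^{-t}\leq e^{-g_w}$, and also $f(s)\leq s^Ne^{s^q}$. Let $w\in X$ and $b\geq1$. On $(-\infty,b]$ we have $w^q\leq b$, and $e^{-t}/m(t)$ is bounded. Therefore
\begin{equation}\label{eq:left}
\int_{-\infty}^bf(w)e^{-t}dt\leq A_b\int_\R mw^Ndt,
\end{equation}
with $A_b$ independent of $w$.

The whole proof rests on the next lemma.

\begin{lemma}[Deleting an interval]\label{cut}
Let $w\in X$, $2\leq b\leq c<\infty$ and $\ell=c-b$. There is $W\in X_b$ such that
\[
g_W(t-\ell)\leq g_w(t)\qquad\text{for all }t\geq c .
\]
\end{lemma}

\begin{proof}
Let $\ep=\int_b^c(w')^N$. Then $\ep<1$, since $\ep=1$ would force $\int mw^N=0$ and so $w\equiv0$. Define
\[
W(t)=(1-\ep)^{-1/N}\times
\begin{cases}
w(t)&\text{if }t\leq b,\\
w(t+\ell)-w(c)+w(b)&\text{if }t\geq b .
\end{cases}
\]
The deletion removes $\ep$ from $\int(w')^N$ and does not change $w$ on $(-\infty,b]$. Hence $W\in X_b$. For $t\geq c$, \eqref{eq:H1} and \eqref{eq:H2} give
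\[
w(t)\leq(1-\ep)^{1/N}W(t-\ell)+\ep^{1/N}\ell^{1/q}\leq\big(W(t-\ell)^q+\ell\big)^{1/q},
\]
which is the assertion.
\end{proof}

We apply it to the set where $g_w$ is small. Let $\theta=(1-2^{1-N})^{1/N}<1$ and $L=1+2(1-\theta)^{-q}$.

\begin{lemma}\label{window}
Let $w\in X$, $h\geq1$ and $D=\{t\geq2h:\ g_w(t)\leq h\}$. If $D\neq\emptyset$, there are $\ell\geq0$ and $W\in X_{2h}$ such that
\begin{equation}\label{eq:window}
D-\ell\subset[2h,Lh]\qquad\text{and}\qquad g_W(t-\ell)\leq g_w(t)\quad\text{for }t\in D .
\end{equation}
Moreover, for every $w\in X$ and $h\geq1$,
\begin{equation}\label{eq:moser}
\int_1^\infty e^{-g_w}dt\leq3L,\qquad\int_{\{t\geq1:\ g_w(t)>h\}}e^{-g_w}dt\leq3Le^{-h/2}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{cut} with $b=2h$ and $c=\min D$. Then $g_W\leq h$ on $D-\ell$, and the least point of this set is $2h$. So $W(2h)^q\geq h$, and \eqref{eq:growth} gives $\int_{2h}^\infty(W')^N\leq\theta^N$. For $t\in D-\ell$, it follows from \eqref{eq:H1} and \eqref{eq:growth} that
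\[
(t-h)^{1/q}\leq W(t)\leq(2h)^{1/q}+\theta(t-h)^{1/q}.
\]
Hence $t\leq Lh$, which proves \eqref{eq:window}.

Consequently $\{t\geq1:g_w(t)\leq h\}\subset[1,2h]\cup D$ has measure at most $Lh$ for $h\geq1$, and so at most $L(1+h)$ for all $h\geq0$. By the layer cake formula,
\[
\int_1^\infty e^{-g_w/2}dt\leq\frac L2\int_0^\infty(1+h)e^{-h/2}dh=3L .
\]
Since $g_w\geq0$ on $[1,\infty)$, both estimates in \eqref{eq:moser} follow.
\end{proof}

\section{Proof of Theorem \ref{tight}}

By \eqref{eq:left} and \eqref{eq:moser} we have $M\leq A_1+3L<\infty$. Let $w_n\in X$ satisfy $I(w_n)\to M$, and write $g_n=g_{w_n}$. We have to show that
\begin{equation}\label{eq:tail}
\lim_{T\to\infty}\ \sup_n\int_T^\infty f(w_n)e^{-t}dt=0 .
\end{equation}

\subsection{$F$ is subcritical}

For each $\ep>0$ there is $C_\ep$ with $f(s)\leq\ep e^{s^q}+C_\ep$ for all $s\geq0$. By \eqref{eq:moser}, the integral in \eqref{eq:tail} is at most $3L\ep+C_\ep e^{-T}$ for $T\geq1$. This proves \eqref{eq:tail}.

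\subsection{$F$ is critical}

Now \eqref{eq:lower} holds, that is,
\begin{equation}\label{eq:flower}
f(s)\geq e^{s^q}-Ce^{(1-\de)s^q},\qquad s\geq0 .
\end{equation}
It suffices to find, for each $K\geq1$, a number $T\geq1$ such that $g_n>K$ on $[T,\infty)$ for all $n$. Indeed, the integral in \eqref{eq:tail} is then at most $3Le^{-K/2}$ by \eqref{eq:moser}.

Suppose that this fails for some $K$. Each set $\{t\geq2K:g_n(t)\leq K\}$ is bounded by Lemma \ref{window}. So, along a subsequence, there are points $a_n$ with
\[
a_n\to\infty,\qquad g_n(a_n)\leq K .
\]
Fix a large number $h$, with $\tau:=\de h/2>K$. Below, $C$ denotes constants independent of $h$ and $n$, and $o(1)$ refers to $n\to\infty$ with $h$ fixed. For large $n$, the set $D_n=\{t\geq2h:g_n(t)\leq h\}$ contains $a_n$. Let $\ell_n$ and $W_n\in X_{2h}$ be given by Lemma \ref{window}.

\medskip
$\bullet$ \emph{Step 1: almost all of $I(w_n)$ comes from $D_n$.} By \eqref{eq:H1} and $w_n(1)\leq1$,
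\[
(a_n-K)^{1/q}\leq w_n(a_n)\leq1+\Big(\int_\R(w_n')^N\Big)^{1/N}a_n^{1/q}.
\]
Hence $\int(w_n')^N\to1$, and therefore $\int mw_n^N\to0$. Using \eqref{eq:left} on $(-\infty,2h]$ and \eqref{eq:moser} on $[2h,\infty)\setminus D_n$, we obtain
\begin{equation}\label{eq:step1}
M\leq\int_{D_n}e^{-g_n}dt+3Le^{-h/2}+o(1).
\end{equation}

$\bullet$ \emph{Step 2: the loss on $[2h,\infty)$.} By \eqref{eq:growth}, and since $m(t)\leq Ce^{-t}$ for $t\geq0$,
\[
\int_{2h}^\infty mW_n^Ndt\leq\eta:=\int_{2h}^\infty m(t)\,t^{N-1}dt\leq Ce^{-h}.
\]
Thus $V_n=(1+\eta)^{-1/N}W_n$ belongs to $X$. From $V_n^q\geq(1-\eta)W_n^q$ and $W_n^q\leq t$ we get $g_{V_n}\leq g_{W_n}+\eta Lh$ on $[2h,Lh]$. Now use $f\geq0$, \eqref{eq:flower}, $V_n^q\leq t$ and \eqref{eq:window}:
\[
\int_{2h}^\infty f(V_n)e^{-t}dt\geq\int_{D_n-\ell_n}\big(e^{-g_{V_n}}-Ce^{-\de t}\big)dt\geq e^{-\eta Lh}\int_{D_n}e^{-g_n}dt-Ce^{-2\de h}.
\]
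By \eqref{eq:moser}, dropping the factor $e^{-\eta Lh}$ changes the right-hand side by at most $3L^2\eta h\leq Ce^{-h/2}$. Since $\de\leq\frac12$, \eqref{eq:step1} yields
\begin{equation}\label{eq:loss}
\int_{2h}^\infty f(V_n)e^{-t}dt\geq M-Ce^{-\de h}-o(1).
\end{equation}

$\bullet$ \emph{Step 3: the gain on $(-\infty,2h]$.} The point $a=a_n-\ell_n$ lies in $[2h,Lh]$ and satisfies $g_{W_n}(a)\leq K$. By \eqref{eq:H1} on $[\tau,a]$ and the mean value theorem,
\[
W_n(\tau)\geq(a-K)^{1/q}-(a-\tau)^{1/q}\geq\frac{\tau-K}{q\,a^{1/N}}\geq\frac{\de h/2-K}{q\,(Lh)^{1/N}} .
\]
The last expression does not depend on $n$, and it tends to infinity with $h$ because $N\geq2$. Also $\eta\to0$ as $h\to\infty$, and $f(s)\to\infty$ as $s\to\infty$ by \eqref{eq:flower}. So if $h$ is large enough, then $f(V_n)\geq1$ on $[\tau,\tau+1]\subset(-\infty,2h]$, and
\begin{equation}\label{eq:gain}
\int_{-\infty}^{2h}f(V_n)e^{-t}dt\geq e^{-1-\de h/2}.
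\end{equation}

Add \eqref{eq:loss} and \eqref{eq:gain}, use $I(V_n)\leq M$, and let $n\to\infty$. The result is
\[
e^{-1-\de h/2}\leq Ce^{-\de h}
\]
for all large $h$, which is absurd. This proves \eqref{eq:tail} and Theorem \ref{tight}. \qed

\section{Proof of Theorem \ref{main}}

When $\beta=0$, the following bound will rule out vanishing.

\begin{lemma}\label{vanish}
If $F$ satisfies \eqref{eq:zero} and \eqref{eq:coeff}, then $MT(N,0,F)>C(F)$.
\end{lemma}

\begin{proof}
Take $v\in C_0^\infty(\R^N)$ with $\|v\|_N=1$. If the second alternative in \eqref{eq:coeff} holds, then by the definition of $B_N$ and density we can choose $v$ so that
\[
C_{2N-2}\|v\|_{2N}^{2N}>C(F)\|\na v\|_N^N .
\]
For small $\ep>0$ let $R^N=\ep^{-N}-\|\na v\|_N^N$ and $v_\ep(x)=\ep v(x/R)$. Then $v_\ep\in\cB$, and \eqref{eq:zero} gives
\[
J(v_\ep)=R^N\int_{\R^N}F(\ep v)\,dx=C(F)+\sum_{k=N}^{2N-2}C_k\|v\|_{kq}^{kq}\,\ep^{kq-N}-C(F)\|\na v\|_N^N\,\ep^N+o(\ep^N).
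\]
The exponent $kq-N$ lies in $(0,N)$ for $N\leq k\leq2N-3$, and it equals $N$ for $k=2N-2$. Under either alternative, $J(v_\ep)>C(F)$ for small $\ep$.
\end{proof}

Let $\{u_n\}\subset\cB^\sharp$ be a maximizing sequence. After passing to a subsequence, $u_n\to u$ weakly in $W^{1,N}(\R^N)$ and almost everywhere, and $\|u_n\|_N^N\to\mu\leq1$. By weak lower semicontinuity,
\begin{equation}\label{eq:lsc}
\|u\|_N^N\leq\mu,\qquad\|\na u\|_N^N\leq1-\mu .
\end{equation}
In particular $u\in\cB$. Put $A=C(F)$ if $\beta=0$ and $A=0$ if $\beta>0$, and define
\[
H(v)=J(v)-A\|v\|_N^N=\int_{\R^N}\big(|x|^{-N\beta}F(v)-A|v|^N\big)dx .
\]
We split $H(u_n)$ into integrals over $|x|<\rho$, $\rho\leq|x|\leq R$ and $|x|>R$. Since $u_n$ is radially nonincreasing, $u_n(x)^N\leq1/|B_{|x|}|$.

The first integral is bounded above by a quantity that tends to $0$ with $\rho$, uniformly in $n$, by Theorem \ref{tight} and $A\geq0$. The second converges to the corresponding integral for $u$, by bounded convergence. The third tends to $0$ as $R\to\infty$, uniformly in $n$. Indeed, by (F4), its integrand is $O(R^{-N\beta})u_n^N$ if $\beta>0$, and $o(1)u_n^N$ if $\beta=0$.

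Let $n\to\infty$, and then $\rho\to0$ and $R\to\infty$. As $J(u)$ and $\|u\|_N$ are finite, we obtain $\limsup_n H(u_n)\leq H(u)$, that is,
\begin{equation}\label{eq:usc}
MT(N,\beta,F)\leq H(u)+A\mu .
\end{equation}

$\bullet$ \emph{Case 1:} $\beta\in(0,1)$. Here \eqref{eq:usc} says that $MT(N,\beta,F)\leq J(u)$, so $u$ is a maximizer. This proves (i) and (ii).

\medskip
$\bullet$ \emph{Case 2:} $\beta=0$. Lemma \ref{vanish} and \eqref{eq:usc} give $H(u)>0$, so $u\not\equiv0$. Define $\sigma\geq1$ by $\sigma^N=\mu/\|u\|_N^N$, and let $v(x)=u(x/\sigma)$. Then $\|v\|_N^N=\mu$ and $\|\na v\|_N=\|\na u\|_N$, so $v\in\cB$ by \eqref{eq:lsc}. Finally,
\[
J(v)=\sigma^NH(u)+A\mu\geq H(u)+A\mu\geq MT(N,0,F).
\]
Thus $v$ is a maximizer, which proves (iii) and (iv). \qed

\end{document}
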